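# Finite-copy incompatibility in multiparameter quantum estimation for arbitrary spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Candeloro, Paris and Genoni related the asymptotic incompatibility $\mathcal R$ of full tomography to the spectrum of the state, and proposed an extension to measurements on finitely many copies. We solve the finite-copy problem up to universal constants, for every dimension, rank and spectrum, and every number $n$ of copies. Let $\mathcal R_n$ be the largest relative gap between the attainable $n$-copy precision and the symmetric logarithmic derivative (SLD) bound. If $p_1\le\dots\le p_r$ are the nonzero eigenvalues, then
$$\mathcal R_n\asymp\mathcal R+\min_{0\le k\le r}\Big[k+\Big(\frac1n\sum_{b>k}\frac1{p_b}\Big)^{1/2}\Big].$$
The size of the collective measurement needed for near-optimal precision is therefore set by a truncated trace of the inverse state, and not by the purity. The upper bound comes from an explicit measurement that transfers the copies to bosonic modes. The lower bound comes from a dimension-free maximal inequality for decompositions of a tensor power.

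## 1. Introduction

When several parameters are encoded in a quantum state, their optimal measurements are in general incompatible, and the SLD Cramér–Rao bound cannot be reached [2]. The loss is small if arbitrarily many copies are measured together. It is then at most a factor $1+\mathcal R\le2$, where $\mathcal R$ is the asymptotic incompatibility (AI) of Carollo et al. [3]. Candeloro, Paris and Genoni [1] showed that the AI of full tomography is a function of the purity for qubits and single-mode Gaussian states, and conjectured a spectral formula for qudits. They closed by proposing a hierarchy of measures for finitely many copies.

With finitely many copies the loss can be large. The Gill–Massar inequality [5] and its two-copy version [6] force a factor of order $d$ at full rank in dimension $d$. General bounds on $n$-copy measurements were given in [7]. Randomized single-copy measurements are near-optimal for well-conditioned states of low rank [8].

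The sharpest results for general $n$ come from tomography with limited entanglement, initiated in [9]. The second-moment estimates of [10] bound the loss by $O(1+\min\{r,\sqrt n\}/(np_1))$. Keskin et al. [11] bound the trace of any $n$-copy Fisher matrix by $2n^{3/2}/p_1^2$, at full rank and in Hilbert–Schmidt coordinates. Nayak and Zhou [12] prove a corresponding bound for flat spectra of rank $r$. These results match when the nonzero eigenvalues are comparable, but they can be far apart otherwise. A complementary line of work finds convergence rates as $n\to\infty$ at a fixed model, with model-dependent constants [13].

In this paper we determine the loss for all spectra and all $n$, with universal constants and no logarithmic gap. To our knowledge, neither half of the result was known for general spectra.

The paper is organized as follows. Section 2 defines the finite-copy measure. Section 3 states and proves the main theorem, with three technical steps deferred to the appendices. Section 4 derives some consequences, and Section 5 concludes.

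## 2. Local multiparameter estimation with finitely many copies

Fix $\varrho=\sum_bp_b|b\rangle\langle b|$ of rank $r$ on $\mathbb C^d$, with $d\ge2$, and call its eigenvectors *levels*. The *full model* is the manifold of states of rank $r$. As local coordinates we take $r-1$ diagonal parameters, together with the real and imaginary parts $u_{ab},v_{ab}$ of the $(a,b)$ matrix element for each pair of levels with $p_a+p_b>0$.

Let $\mathcal Q$ be the SLD Fisher matrix at $\varrho$, and let $\mathcal F(M)\le n\mathcal Q$ be the Fisher matrix of a POVM $M$ on $n$ copies. As usual in local estimation, $M$ may depend on $\varrho$. A recorded random choice of POVM averages the Fisher matrices. The Fisher matrix of a POVM with continuous outcomes is a limit of those of its finite coarse-grainings.

We use the collective operators $E_{uv}=\sum_i|u\rangle\langle v|_i$ and $N_v=E_{vv}$, where $i$ runs over the copies. The letters $c,C$, when not indices, denote positive universal constants, and $\asymp$ means equality up to such constants.

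### 2.1 Asymptotic incompatibility of full tomography

The AI is $\mathcal R=\|i\mathcal Q^{-1}\mathcal U\|_\infty$, where $\mathcal U$ is the Uhlmann curvature and the norm denotes the largest eigenvalue. The SLDs of $u_{ab},v_{ab}$ are $2/(p_a+p_b)$ times Pauli matrices on the levels $a,b$, up to sign. Hence $\mathcal Q$ and $\mathcal U$ are block diagonal, and on the block of a pair
$$\mathcal Q=\frac4{p_a+p_b}\,\mathbb 1_2,\qquad|\mathcal U_{uv}|=\frac{4|p_a-p_b|}{(p_a+p_b)^2}.$$
The curvature vanishes on the diagonal parameters. Thus
$$\mathcal R=\frac{p_{\max}-p_{\min}}{p_{\max}+p_{\min}},\tag{1}$$
where $p_{\min}=0$ if $r<d$.

Equation (1) is Conjecture 2 of [1], and the blocks give the eigenvalue count behind Conjecture 3. Also, $\mathcal R=1$ forces $r<d$ and so $\mathrm{Tr}\varrho^2\ge1/(d-1)$, the threshold of Conjecture 1. We claim no novelty for this calculation, whose block structure is familiar from local asymptotic normality [4].

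### 2.2 Finite-copy incompatibility measure

For a weight matrix $W>0$, the best cost of a locally unbiased $n$-copy estimator is $C_n(W)=\inf_M\mathrm{Tr}[W\mathcal F(M)^{-1}]$. The SLD bound is $C^S(W)=\mathrm{Tr}[W\mathcal Q^{-1}]$. Define
$$\mathcal R_n=\sup_{W>0}\frac{nC_n(W)-C^S(W)}{C^S(W)},\qquad\eta_n=\sup\{\eta:\ \mathcal F(M)\ge\eta n\mathcal Q\text{ for some }M\}.$$
The first quantity is $\Delta C_{\max}$ of [1], with the Holevo bound replaced by the attainable $n$-copy cost.

**Lemma 1.** $1+\mathcal R_n=1/\eta_n$.

*Proof.* The inequality $\le$ is immediate. For the converse, choose coordinates with $\mathcal Q=\mathbb 1$ and let $\eta>\eta_n$. The convex set of attainable Fisher matrices misses $\{X:X>\eta n\mathbb 1\}$. By separation, some nonzero $B\ge0$ satisfies $\mathrm{Tr}[B\mathcal F]\le\eta n\,\mathrm{Tr}B$ for every attainable $\mathcal F$. Cauchy–Schwarz gives $n\,\mathrm{Tr}[B\mathcal F^{-1}]\ge\mathrm{Tr}B/\eta$. Take $W=B+\delta\mathbb 1$ and let $\delta\to0$. ∎

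Put $\partial_{ab}=(\partial_{u_{ab}}-i\partial_{v_{ab}})/2$, so that $\partial_{ab}\varrho=|a\rangle\langle b|$. One quarter of the trace of the $(a,b)$ block of $\mathcal F(M)$ is
$$f_{ab}(M)=\sum_\mu\frac{|\mathrm{Tr}[M_\mu\,\partial_{ab}\varrho^{\otimes n}]|^2}{\mathrm{Tr}[M_\mu\varrho^{\otimes n}]},$$
summed over outcomes of nonzero probability. The corresponding value for $n\mathcal Q$ is $2n/(p_a+p_b)$.

For $p_b>0$ we have $\partial_{ab}\varrho^{\otimes n}=E_{ab}\varrho^{\otimes n}/p_b$, and Cauchy–Schwarz gives $f_{ab}\le n/p_b$. Applying this to the extreme eigenvalues yields
$$\mathcal R_n\ge\mathcal R.\tag{2}$$

## 3. Finite-copy incompatibility and spectrum of the state

Let $x_n$ be the unique positive solution of
$$x=\sum_{b:\,p_b>0}\frac1{1+xnp_b}.\tag{3}$$

**Theorem 2.** There are universal constants $c,C>0$ such that, for every state $\varrho$ and every $n\ge1$,
$$c\,(\mathcal R+x_n)\le\mathcal R_n\le C\,(\mathcal R+x_n).$$

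Sections 3.1 and 3.2 prove the two halves of
$$1/\eta_n\asymp1+x_n.\tag{4}$$
Section 3.3 deduces the theorem. We write $x=x_n$.

### 3.1 A measurement attaining the bound

We show that $\eta_n\ge c/(1+x)$.

**Reduction to pairs of levels.** Conjugate a POVM by a recorded random diagonal unitary. This makes its Fisher matrix block diagonal, with blocks $2f_{ab}\mathbb 1_2$ on the pairs. The eigenbasis measurement attains $n\mathcal Q$ on the diagonal parameters. By mixing, it is therefore enough to find two POVMs such that every pair satisfies
$$f_{ab}\ge\frac{c\,n}{(1+x)(p_a+p_b)}\tag{5}$$
for at least one of them.

**The kernel.** We may assume that $D=d-r\le1$. Otherwise, let $\Pi_0$ project onto the support of $\varrho^{\otimes n}$. For a kernel level $a$, let $\Pi_a$ project onto the vectors with one copy in $|a\rangle$ and all others in the support of $\varrho$.

The operators $\Pi_0/\sqrt D+\Pi_a$ can be completed to an instrument. Outcome $a$ multiplies $\varrho^{\otimes n}$ and its derivatives within the support by $1/D$. It multiplies $\partial_{ab}\varrho^{\otimes n}$ only by $1/\sqrt D$. Following it with the POVM for the single kernel level $a$ therefore preserves every $f_{ab}$.

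**Rare levels.** Let $\mathcal T=\{b:(1+x)np_b<1\}$. By (3), $|\mathcal T|\le2x+1$. If $|\mathcal T|\ge2$, measure each copy with the effects
$$\frac{|\phi\rangle\langle\phi|}{2(|\mathcal T|-1)},\qquad|\phi\rangle=\frac{|a\rangle+i^j|b\rangle}{\sqrt2},\quad\{a,b\}\subset\mathcal T,\quad j=0,1,2,3,$$
and the projector onto the remaining levels. For pairs in $\mathcal T$ this gives $f_{ab}=n/[(|\mathcal T|-1)(p_a+p_b)]$, which implies (5).

**A Poisson number of copies.** For the other pairs we may use a Poisson number $k$ of copies, of mean $n/2$, at the cost of a factor 3 in Fisher information. To see this, let $M^{(k)}$ be the POVM used on $k$ copies.

If $k\le n$, run it with probability $\Pr(k)/3$. If $k>n$, insert one unknown copy at a random place among $k-1$ known copies of $\varrho$, and apply $M^{(k)}$. This single-copy measurement has Fisher matrix $\mathcal F(M^{(k)})/k^2$ (compare [16]). Apply it to each of the $n$ copies, with probability $k^2\Pr(k)/(3n)$. The probabilities sum to at most one, because $\sum_{k>n}k^2\Pr(k)\le4\,\mathrm{Var}(k)=2n$.

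**Atoms and photons.** We now transfer the copies, called atoms, to bosonic modes and measure the modes. Such transfers appear in [14], and a related Gaussian measurement appears in [12]. The new feature is that each level receives a number of modes proportional to its population. Set
$$\epsilon=\frac1{2+2x},\qquad m_b=\max\{1,\lceil(1+x)np_b\rceil\},\qquad\omega_b=\epsilon m_b.$$
Since $m_b\ge(1+xnp_b)/2$, equation (3) gives
$$\epsilon\sum_b\frac1{m_b}\le1.\tag{6}$$

For $\Omega\ge0$ let $\pi_\Omega=e^{-\mathrm{Tr}\Omega}\bigoplus_k\Omega^{\otimes k}/k!$. Our input is $\pi_{n\varrho/2}$. Merging two independent Poisson samples in random order adds their matrices $\Omega$. Because $\omega_b\ge np_b/2$, we can add a known sample so that $\Omega=\mathrm{diag}(\omega_b)$ at the reference point.

Introduce annihilation operators $A_{bj}$ for $1\le j\le m_b$, and put $A_{bj}=0$ for $j>m_b$. Prepare every mode in the thermal state of mean occupation $\nu=\epsilon/(1-\epsilon)\le1$. The joint state $\sigma$ of atoms and photons satisfies
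$$\partial_{ab}\sigma=\frac n{2\sqrt{\omega_a\omega_b}}\,\sigma^{1/2}E_{ab}\sigma^{1/2}.\tag{7}$$

Define jump operators that remove atom $i$ out of $k$, or insert it among $k-1$ others:
$$K^-_{kij}=\sum_b\frac{A^\dagger_{bj}\langle b|_i}{\sqrt{m_b}},\qquad K^+_{kij}=\frac1{\sqrt k}\sum_bA_{bj}|b\rangle_i.$$
Let $P_{bc}=\sum_jA^\dagger_{bj}A_{cj}$, and let $\hat N_{\rm at},\hat N_{\rm ph}$ count atoms and photons. Set
$$G=\frac{\hat N_{\rm at}+\hat N_{\rm ph}}2+\sum_{b,c}\alpha_{bc}E_{bc}P_{cb},\qquad\alpha_{bc}=\frac1{m_c+\sqrt{m_bm_c}},$$
$$\mathcal L(X)=\sum_KKXK^\dagger-GX-XG^\dagger.$$
Since $\alpha_{bc}+\alpha_{cb}=(m_bm_c)^{-1/2}$, we have $G+G^\dagger=\sum_KK^\dagger K$. Hence $\mathcal L$ is a Lindblad generator. It conserves $\hat N_{\rm at}+\hat N_{\rm ph}$, so it acts separately on finite-dimensional sectors.

Inserting a $k$-th atom in level $b$ and removing a photon multiplies the eigenvalue of $\sigma$ by $\omega_b/(k\epsilon)=m_b/k$. Thus $K^+\sigma^{1/2}=\sigma^{1/2}(K^-)^\dagger$. Similarly, $\alpha_{bc}\sqrt{m_c/m_b}=\alpha_{cb}$ gives $G\sigma^{1/2}=\sigma^{1/2}G^\dagger$. Therefore
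$$\mathcal L(\sigma^{1/2}X\sigma^{1/2})=\sigma^{1/2}\mathcal L^\dagger(X)\sigma^{1/2},\tag{8}$$
and in particular $\sigma$ is stationary. The anti-Hermitian part of $G$ is the coherent term that enforces Kubo–Martin–Schwinger detailed balance [15].

**Lemma 3.** Let $a\ne b$, $m_a\le m_b$ and $t_0=1/110$. Then
$$\big|\mathrm{Tr}[\sigma^{1/2}E_{ab}\sigma^{1/2}\,e^{t_0\mathcal L^\dagger}(P_{ba})]\big|\ge\omega_a/220.$$

The proof is in Appendix A.

**Readout.** Evolve for time $t_0$ and heterodyne all modes, with outcomes $z_{bj}$. Let $p_a\le p_b$ and $b\notin\mathcal T$. The statistic $T=\sum_{j\le m_a}\bar z_{bj}z_{aj}$ has the same mean as $P_{ba}$ in the evolved state. By (7) and Lemma 3,
$$|\partial_{ab}\mathbb ET|\ge\frac n{440}\sqrt{m_a/m_b}.$$
By stationarity, the outcomes at the reference point are independent complex Gaussians of variance $1+\nu$. So $\mathbb E|T|^2\le4m_a$, and Cauchy–Schwarz gives
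$$f_{ab}\ge\frac{|\partial_{ab}\mathbb ET|^2}{\mathbb E|T|^2}\ge\frac{n^2}{880^2\,m_b}.$$
As $m_b\le2(1+x)np_b$, this proves (5).

### 3.2 A bound on all measurements

We show that $\eta_n\le C/(1+x)$. Since $\eta_n\le1$, we may assume $x\ge4$. We restrict to the support of $\varrho$ and refine the POVM to rank one.

Following [6,11], write
$$q_\mu|\chi_\mu\rangle\langle\chi_\mu|=\sqrt{\varrho^{\otimes n}}\,M_\mu\sqrt{\varrho^{\otimes n}}$$
with unit vectors $\chi_\mu$. This is an *ensemble* for $\varrho^{\otimes n}$, that is, a decomposition into pure states. We write $\mathbb E$ for the average over $q_\mu$.

For a unit vector $\chi$, let $\gamma$ be the sum of its one-copy marginals, so that $\langle u|\gamma|v\rangle=\langle\chi|E_{vu}|\chi\rangle$. Then $f_{ab}=\mathbb E|\gamma_{ab}|^2/(p_ap_b)$. Let $a$ be a least populated level. If $\mathcal F(M)\ge\eta n\mathcal Q$, then
$$\mathbb E|\gamma_{ab}|^2\ge\eta np_a\qquad(b\ne a).\tag{9}$$

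The following maximal inequality is proved in Appendices B and C.

**Proposition 4.** Let $x\ge1$. Let $w=\mathrm{diag}(w_b)$ have entries in $\{x,x/2,x/4,\dots\}$, with $np_bw_b\le1$ and $\sum_bw_b\le x^2$. Then every ensemble for $\varrho^{\otimes n}$ satisfies
$$\mathbb E\,\|w^{1/2}\gamma w^{1/2}\|\le Cx.$$

Obtain $w_b$ by rounding $x/(1+xnp_b)$ down to an allowed value. By (3), $x^2/2\le\sum_bw_b\le x^2$, and hence $\sum_{b\ne a}w_b\ge x^2/4$.

For each $\chi$ there is $v=w^{1/2}y$, with $y\perp|a\rangle$ a unit vector, such that
$$\sum_{b\ne a}w_b|\gamma_{ab}|^2=|\langle E_{va}\rangle_\chi|^2\le\langle E_{av}E_{va}\rangle_\chi\le x\gamma_{aa}+\sum_{i\ne i'}\big\langle|a\rangle\langle a|_i\,|v\rangle\langle v|_{i'}\big\rangle_\chi.$$
The last step uses $\|v\|^2\le x$ and $|av\rangle\langle va|+|va\rangle\langle av|\le|av\rangle\langle av|+|va\rangle\langle va|$. A similar step is used for flat spectra in [12].

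Consider the vectors $\langle a|_i\chi_\mu$, weighted by $q_\mu/(np_a)$. After normalization they form an ensemble for $\varrho^{\otimes(n-1)}$, indexed by $(\mu,i)$. Proposition 4, applied to this ensemble, bounds the average of the last sum by $Cx\,np_a$. Together with (9),
$$\eta\,np_a\,x^2/4\le Cx\,np_a.$$
So $\eta\le C/x$, which completes the proof of (4).

### 3.3 States close to the maximally mixed state

If $\mathcal R\ge1/3$, then (2) and (4) give $\mathcal R_n\asymp1+\mathcal R_n\asymp\mathcal R+x$, and the theorem holds.

Suppose that $\mathcal R<1/3$. Then $\kappa=p_{\max}/p_{\min}\le1+3\mathcal R<2$. Put $y=d/\sqrt n$. Equation (3) gives $x^2\le\mathrm{Tr}\varrho^{-1}/n$ and, by convexity, $x(1+xn/d)\ge d$. Thus $y/2\le x\le\sqrt2\,y$.

Let $\varrho'=\mathbb 1/d$, with incompatibility $\mathcal R_n'$. The channel $X\mapsto X/\kappa+(\varrho'-\varrho/\kappa)\mathrm{Tr}X$ sends $\varrho$ to $\varrho'$ and divides tangent vectors by $\kappa$. The same construction works in reverse, and the two SLD metrics differ by at most a factor $\kappa$. Hence $1+\mathcal R_n$ and $1+\mathcal R'_n$ differ by at most a factor $\kappa^3\le\min\{8,1+21\mathcal R\}$. Using (2),
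$$\mathcal R_n\le21\mathcal R+8\mathcal R'_n,\qquad\mathcal R'_n\le29\,\mathcal R_n.$$
It remains to prove $\mathcal R'_n\asymp y$.

At $\varrho'$, averaging over unitaries makes any Fisher matrix proportional to $\mathcal Q$. The optimal fraction $\eta'=1/(1+\mathcal R_n')$ is therefore the largest value of $\mathbb E\,\mathrm{Tr}(\gamma-n/d)^2/V$ over ensembles, where $V=n(d^2-1)/d$.

In the Schur–Weyl sector with diagram $\lambda$, the spectrum of $\gamma$ is majorized by $\lambda$. Equality holds for rotated highest-weight vectors, whose Haar average fills the sector. By convexity these vectors form an optimal ensemble (see [9]). With $\delta_i=\lambda_i-n/d$, we get $\eta'V=\mathbb E\sum_i\delta_i^2$.

The sum of swaps $\sum_{i\ne i'}(i\,i')$ has eigenvalue $\sum_i\lambda_i(\lambda_i-2i+1)$ and mean $n(n-1)/d$. Rearranging,
$$(1-\eta')V=\mathbb E\sum_i(d+1-2i)\delta_i=\mathbb E\sum_{i<j}|\delta_i-\delta_j|.\tag{10}$$
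Cauchy–Schwarz gives $1-\eta'\le y/\sqrt3$. This proves $\mathcal R_n'\le Cy$ for $y\le1$, and (4) proves it for $y\ge1$.

For the lower bound, (4) suffices if $\eta'\le1/2$. Otherwise $\mathbb E\sum_i\delta_i^2\ge3nd/8$. Add a copy labelled 0, and set $H=\sum_{i=1}^n[(0\,i)-1/d]$. Then $\gamma-n/d=\langle\chi|H|\chi\rangle$ as an operator on copy 0. Jensen's inequality gives
$$\mathbb E\sum_i\delta_i^4\le d^{-n}\,\mathrm{Tr}H^4\le48\,dn^2,$$
because terms in which some index occurs exactly once have zero trace. By Hölder's inequality, $\mathbb E\sum_i|\delta_i|\ge cd\sqrt n$. Since $\sum_i\delta_i=0$, the right side of (10) is at least $(d/2)\,\mathbb E\sum_i|\delta_i|$. So $\mathcal R'_n\ge1-\eta'\ge cy$, and Theorem 2 is proved. ∎

## 4. Further properties of the finite-copy incompatibility measure

Order the nonzero eigenvalues as $p_1\le\dots\le p_r$, and put $T_k=\sum_{b>k}1/p_b$.

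**Corollary 5 (explicit form).** $\mathcal R_n\asymp\mathcal R+\min_{0\le k\le r}\big[k+\sqrt{T_k/n}\big]$.

*Proof.* For every $k$, equation (3) gives $x\le k+T_k/(xn)$, so $x\le k+\sqrt{T_k/n}$. For $k=\#\{b\le r:xnp_b\le1\}$ it gives $2x\ge k+T_k/(xn)$. For this $k$ we have $k\le2x$ and $T_k/n\le2x^2$. ∎

A family of states therefore has bounded incompatibility exactly when $T_k=O(n)$ for some bounded $k$. Three examples illustrate this.

- **Flat spectrum of rank $r$.** Here $1+\mathcal R_n\asymp1+r/\sqrt n$, in agreement with [9–12].
- **Linear spectrum**, $p_b\propto b$ for $b=1,\dots,d$. The purity is within a factor $4/3$ of its minimum. Nevertheless, bounded incompatibility requires $n$ of order $d^2\log d$ rather than $d^2$. At $n=d^2$ we get $\mathcal R_n\asymp\sqrt{\log d}$. At this point the upper bound quoted from [10] is of order $d$, and the trace bound quoted from [11] is weaker than $\mathcal F\le n\mathcal Q$.
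- **Gibbs state with equally spaced levels**, $p_b\propto e^{\beta b}$. With constants depending on $\beta>0$, we get $\mathcal R_n\asymp1+(d-\beta^{-1}\ln n)_+$. Bounded incompatibility needs exponentially many copies.

**Corollary 6 (sub-models).** Every constant-rank model through $\varrho$ with $\mathcal Q>0$ satisfies $nC_n(W)\le C(1+x_n)\,C^S(W)$ for all $W$. A single POVM, depending only on $\varrho$ and $n$, achieves this for all such models and weights.

*Proof.* The inequality $\mathcal F\ge cn\mathcal Q/(1+x_n)$ of Section 3.1 restricts to every tangent subspace. ∎

**Corollary 7 (square-root law).** For every state and all integers $k,n\ge1$, $\eta_{kn}\le C\sqrt k\,\eta_n$.

*Proof.* Equation (3) reads $\sum_{b\le r}(x+x^2np_b)^{-1}=1$. This gives $x_{kn}\ge x_n/\sqrt k$. Now use (4). ∎

## 5. Conclusions

We have determined the finite-copy incompatibility of full tomography up to universal constants. It is the sum of two terms. One is the AI studied in [1], which depends on the two extreme eigenvalues. The other is $x_n$, which depends on the whole spectrum and can be as large as the rank.

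The constants are not optimized, and the measurement uses knowledge of the reference state. The theorem gives the order of $\mathcal R_n$, but not that of $\mathcal R_n-\mathcal R$ when $x_n\ll\mathcal R$. For a particular sub-model, Corollary 6 gives only an upper bound.

## Appendix A. Response of the bosonic modes

We prove Lemma 3. Put $\tilde P_{cc'}=\sum_{j\le m_a}A_{c'j}A^\dagger_{cj}$. We first show that
$$\mathcal L^\dagger E_{ab}=P_{ab}-E_{ab}-\sum_c\alpha_{bc}E_{ac}P_{cb}-\sum_c\alpha_{ac}E_{cb}P_{ac},\tag{A1}$$
$$\mathcal L^\dagger P_{ba}=-P_{ba}+\sum_c\alpha_{bc}E_{bc}\tilde P_{ca}+\sum_c\alpha_{ac}E_{ca}\tilde P_{bc}.\tag{A2}$$

Write $B_{cc'}=\sum_jA_{cj}A_{c'j}^\dagger=P_{c'c}+\delta_{cc'}m_c$. Then $G=\hat N_{\rm ph}/2+G_0$, where
$$G_0=\sum_{c,c'}\alpha_{cc'}E_{cc'}B_{cc'},\qquad G_0^\dagger=\sum_{c,c'}\alpha_{c'c}E_{cc'}B_{cc'}.$$
The jumps $K^+$, together with $\hat N_{\rm ph}/2$, contribute $P_{ab}$ to (A1) and $-P_{ba}$ to (A2).

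For $X=E_{ab}$, the jumps $K^-$ give $\sum_{c,c'}(\alpha_{cc'}+\alpha_{c'c})\Theta_{cc'}B_{cc'}$, where
$$\Theta_{cc'}=E_{ab}E_{cc'}-\delta_{bc}E_{ac'}=E_{cc'}E_{ab}-\delta_{c'a}E_{cb}.$$
Use the first form with $\alpha_{cc'}$ and the second with $\alpha_{c'c}$. Subtracting $XG_0+G_0^\dagger X$ gives (A1). For $X=P_{ba}$, the same subtraction leaves
$$\sum_{c,c',j}E_{cc'}\big(\alpha_{cc'}[A_{cj},X]A^\dagger_{c'j}+\alpha_{c'c}A_{cj}[X,A^\dagger_{c'j}]\big),$$
which gives (A2).

We estimate these operators in the norm $\|X\|_\sigma^2=\mathrm{Tr}[\sigma XX^\dagger]$. It factorizes between atoms and photons. The Poisson and thermal moments give the following, since $\nu(1+\nu)\le4\epsilon$.

- For $c\ne c'$, $\|E_{cc'}\|_\sigma^2=\omega_c$.
- For $c\ne c'$, $\|P_{cc'}\|_\sigma^2\le4\epsilon\min(m_c,m_{c'})$ and $\|\tilde P_{cc'}\|_\sigma^2\le4\epsilon m_a$.
- On the diagonal, $\|E_{cc}\|_\sigma^2\le m_c^2$, $\|P_{cc}\|_\sigma^2\le3m_c^2$ and $\|\tilde P_{cc}\|_\sigma^2\le6m_a^2$.

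We also have $\alpha_{bc}^2\le\min\{m_c^{-2},(m_bm_c)^{-1}\}$. The squared norms of the summands are therefore bounded as follows.

| Summand | $c\notin\{a,b\}$ | $c=a$ | $c=b$ |
|---|---|---|---|
| $\alpha_{bc}E_{ac}P_{cb}$ | $4\epsilon m_b\omega_a/(m_bm_c)$ | $4\omega_a$ | $3\omega_a$ |
| $\alpha_{ac}E_{cb}P_{ac}$ | $4\epsilon m_a\omega_c/m_c^2$ | $3\omega_a$ | $4\omega_a$ |
| $\alpha_{bc}E_{bc}\tilde P_{ca}$ | $4\epsilon m_a\omega_b/(m_bm_c)$ | $6\omega_a$ | $4\omega_a$ |
| $\alpha_{ac}E_{ca}\tilde P_{bc}$ | $4\epsilon m_a\omega_c/m_c^2$ | $4\omega_a$ | $6\omega_a$ |

Every entry for $c\notin\{a,b\}$ equals $4\epsilon\omega_a/m_c$. Within each sum, different values of $c$ are orthogonal, because $\sigma$ is invariant under diagonal phases of the atoms. By (6), each of the four sums has squared norm at most $14\omega_a$. Hence
$$\|\mathcal L^\dagger E_{ab}\|_\sigma\le11\sqrt{\omega_a},\qquad\|\mathcal L^\dagger P_{ba}\|_\sigma\le10\sqrt{\omega_a}.$$

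Let $h(t)=\mathrm{Tr}[\sigma^{1/2}E_{ab}\sigma^{1/2}e^{t\mathcal L^\dagger}(P_{ba})]$. Then $h(0)=0$. Only the terms of (A2) containing $E_{ba}$ contribute to $h'(0)$, so
$$h'(0)=\sqrt{\omega_a\omega_b}\,(\alpha_{ba}+\alpha_{ab})\,m_a(1+\nu)\ge\omega_a.$$

The Kadison–Schwarz inequality and stationarity show that $e^{t\mathcal L^\dagger}$ contracts $\|\cdot\|_\sigma$. By (8) and Cauchy–Schwarz,
$$|h''(t)|=\big|\mathrm{Tr}[\sigma^{1/2}\mathcal L^\dagger(E_{ab})\,\sigma^{1/2}e^{t\mathcal L^\dagger}\mathcal L^\dagger(P_{ba})]\big|\le110\,\omega_a.$$
These steps can be carried out in each finite-dimensional sector, and Cauchy–Schwarz makes the sums over sectors converge uniformly in $t$. Thus $|h(t)|\ge\omega_a(t-55t^2)$. Taking $t=1/110$ proves the lemma. ∎

## Appendix B. An inequality for transpositions

Let $\Lambda=\Lambda_1\sqcup\Lambda_2\sqcup\cdots$ be a finite set with $|\Lambda_b|=n_b$, and let 0 be one further point. Let $\mathbb Y$ be the group of permutations preserving every $\Lambda_b$ and fixing 0. On the group algebra of the permutations of $\Lambda\cup\{0\}$, let $\tau$ be the linear functional equal to 1 on $\mathbb Y$ and to 0 on all other permutations. Write $s_l=(0\,l)$.

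**Lemma 8.** Let $\varphi$ be a positive functional on this algebra, with mass $\theta=\varphi(1)$. Suppose that $\varphi(X)\le\tau(X)$ for all positive $X$ in the subalgebra of permutations fixing 0. Then, for all $w_b\ge0$,
$$\sum_bw_b\sum_{l\in\Lambda_b}\varphi(s_l)\le13\,\theta^{3/4}\Big(\sum_bw_b^2n_b\Big)^{1/2}+4\,\theta^{1/2}\max_bw_bn_b.$$

The proof telescopes the trace of the square root of a density. This potential is borrowed from spectral sparsification [17].

*Proof.* Discard the empty blocks. Let permutations act on the places of words. Then $\tau(X)=\langle o|X|o\rangle$, where the word $o$ has letter $b$ on $\Lambda_b$ and a further letter at 0.

Let $\mathfrak A_b$ be the group algebra for $\Lambda_1\cup\dots\cup\Lambda_b\cup\{0\}$, and let $e_b$ be the average of the elements of $\mathbb Y$ that lie in it. On $\mathfrak A_b$, $\tau(X)$ is proportional to the coefficient of the identity in $e_bX$. So $\tau$ is tracial on the elements commuting with $e_b$, and faithful on $e_b\mathfrak A_be_b$.

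The hypothesis gives $\varphi(1-e_b)=0$. Hence $\varphi$ is invariant under left and right multiplication by $\mathbb Y$. Moreover, there is a positive $k^{(b)}\in e_b\mathfrak A_be_b$ such that $\varphi(X)=\tau(k^{(b)}Xk^{(b)})$ on $\mathfrak A_b$. For $b=0$ it is the scalar $\sqrt\theta$.

*Step 1: the potential.* Fix $b$, and write $N=n_b$, $k=k^{(b-1)}$, $\psi=k|o\rangle$ and $\psi'=k^{(b)}|o\rangle$. Both vectors represent $\varphi$ on $\mathfrak A_{b-1}$, so both lie in the support of $k$. With the inverse taken on that support,
$$\mathcal E_b:=\|k^{-1/2}(\psi'-\psi)\|^2=2\tau(k^{(b-1)})-2\tau(k^{(b)}).$$
Consequently
$$\sum_b\mathcal E_b\le2\sqrt\theta.\tag{B1}$$

Let $J=\sum_{l\in\Lambda_b}s_l$, and write $\varphi(J)=Nu$. In $\psi$ the letter $b$ occupies exactly the places $\Lambda_b$, so $\langle\psi|J|\psi\rangle=0$. Therefore
$$Nu=\langle\psi'-\psi|J\psi'\rangle+\langle J\psi|\psi'-\psi\rangle\le\sqrt{\mathcal E_b}\,\big(\|k^{1/2}J\psi'\|+\|k^{1/2}J\psi\|\big).\tag{B2}$$
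We seek an upper bound on $u$, so we may assume $u\ge0$.

*Step 2: the second norm.* Let $\mathsf E$ be the conditional expectation that deletes the permutations moving 0, and put $g=\mathsf E(k)$. For positive $X\in e_{b-1}\mathfrak A_{b-1}e_{b-1}$ fixing 0, we have $\tau(\mathsf E(k^2)X)=\varphi(X)\le\tau(X)$. Hence $g^2\le\mathsf E(k^2)\le1$, and $0\le g\le1$.

Put $k_l=s_lks_l$ for $l\in\Lambda_b$. This element fixes 0. Inspecting the places of the letter $b$ again gives
$$\|k^{1/2}J\psi\|^2=\sum_{l\in\Lambda_b}\langle\psi|k_l|\psi\rangle=N\langle\psi|g|\psi\rangle\le N\theta.\tag{B3}$$

*Step 3: a law of large numbers.* Let $\bar k$ be the average of $k_l$ over a nonempty set $\Lambda'\subset\Lambda_b$. For $l\ne l'$, a product of permutations from $k_l$ and $k_{l'}$ lies in $\mathbb Y$ only if the factors fix $l$ and $l'$. Thus $\tau(k_lk_{l'})=\tau(k_lg)=\tau(g^2)$, while $\tau(k_l^2)=\theta$. It follows that $\tau((\bar k-g)^2)\le\theta/|\Lambda'|$.

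The functional $\tau$ is tracial on the algebra generated by $\bar k$ and $g$, by the remark above with $\Lambda'$ in place of $\Lambda_b$. Also,
$$\bar k-2\le\bar k-g-1\le(\bar k-g)^2/4.$$
Compressing to the spectral subspace $\bar k>2$ gives
$$\varphi((\bar k-2)_+)\le\tau((\bar k-2)_+)\le\frac\theta{4|\Lambda'|}.\tag{B4}$$
In particular, $\varphi(k_l)\le9\theta/4$.

*Step 4: the first norm.* For $l\ne l'$ we have $s_ls_{l'}=s_{l'}(l\,l')$. Invariance under $\mathbb Y$ then gives
$$\|k^{1/2}J\psi'\|^2=\varphi(JkJ)=\sum_l\varphi(k_l)+\sum_{l\ne l'}\varphi(k_ls_{l'}).$$

If $N\ge2$, split $\Lambda_b$ into $\Lambda'$ and $\Lambda''$, each of size at least $N/3$. Let $\bar s$ be the average of $s_l$ over $\Lambda''$. By symmetry, each term of the last sum equals $\varphi(\bar k\bar s)$.

The elements $\bar k$ and $\bar s$ commute with each other and with the permutations of $\Lambda''$. On vectors symmetric in $\Lambda''$, such as $\psi'$, the operator $\bar s+1/|\Lambda''|$ is $1+1/|\Lambda''|$ times the symmetrizer of $\Lambda''\cup\{0\}$. So it lies between 0 and 2, and on these vectors
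$$\bar k\bar s\le\bar k\,(\bar s+1/|\Lambda''|)\le2(\bar s+1/|\Lambda''|)+2(\bar k-2)_+.$$
By (B4), $\varphi(\bar k\bar s)\le2u+15\theta/(2N)$. Hence, for every $N\ge1$,
$$\|k^{1/2}J\psi'\|^2\le10N\theta+2N^2u.\tag{B5}$$

*Step 5: summation.* Insert (B3) and (B5) in (B2), and use $\sqrt{2u\mathcal E_b}\le u/2+\mathcal E_b$. This gives
$$Nu\le9\sqrt{N\theta\mathcal E_b}+2N\mathcal E_b.$$
Multiply by $w_b$ and sum over $b$. Cauchy–Schwarz and (B1) finish the proof. ∎

## Appendix C. The maximal inequality

We prove Proposition 4. Put $\Gamma=w^{1/2}\gamma w^{1/2}$. For a set $S$ of levels, put $w(S)=\sum_{b\in S}w_b$.

### C.1 Bounding the entries of $\gamma$

Enlarge each copy of $\mathbb C^d$ by a primed copy of itself and one extra level $|0\rangle$. Apply the isometry $|b\rangle\mapsto(|b\rangle+|b'\rangle)/\sqrt2$ to every copy, which sends $\chi$ to a vector $\hat\chi$. For a unit vector $v\in\mathbb C^d$, put $g=\langle v|\gamma|v\rangle$ and
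$$\zeta=(N_{v'}+g+1)^{-1/2}\hat\chi,\qquad\xi=E_{0v'}\zeta,\qquad J_b=E_{0b}E_{b0}-1.$$
The vector $\xi$ has exactly one copy in level 0, and $\|\xi\|^2=\langle N_{v'}\rangle_\zeta\le1$. Since $E_{b0}\xi=E_{bv'}\zeta$ and $[E_{v'b},E_{bv'}]=N_{v'}-N_b$,
$$\|E_{bv'}\zeta\|^2=\langle J_b\rangle_\xi+\|\xi\|^2,\qquad\|E_{v'b}\zeta\|^2=\langle J_b\rangle_\xi+\langle N_b\rangle_\zeta.$$

We also have $\langle E_{v'b}\rangle_{\hat\chi}=\langle b|\gamma|v\rangle/2$, $\langle N_{v'}\rangle_{\hat\chi}=g/2$ and $\langle N_b\rangle_\zeta\le\gamma_{bb}/(2g+2)$. Finally,
$$E_{v'b}\hat\chi=(N_{v'}+g)^{1/2}E_{v'b}\zeta,\qquad E_{bv'}\hat\chi=(N_{v'}+g+2)^{1/2}E_{bv'}\zeta.$$
Take inner products with $\hat\chi$ and apply Cauchy–Schwarz. This gives the two bounds
$$|\langle b|\gamma|v\rangle|^2\le6g\langle J_b\rangle_\xi+3\gamma_{bb},\qquad|\langle b|\gamma|v\rangle|^2\le(6g+8)(\langle J_b\rangle_\xi+1).$$

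Let $Y_S$ be the positive part of $\max_{\|v\|=1}\sum_{b\in S}w_b\langle J_b\rangle_\xi$. By homogeneity, every vector $v$ satisfies
$$\sum_{b\in S}w_b|\langle b|\gamma|v\rangle|^2\le6Y_S\langle v|\gamma|v\rangle+3\|v\|^2\sum_{b\in S}w_b\gamma_{bb},\tag{C1}$$
$$\sum_{b\in S}w_b|\langle b|\gamma|v\rangle|^2\le\big(6\langle v|\gamma|v\rangle+8\|v\|^2\big)\big(Y_S+w(S)\big).\tag{C2}$$

### C.2 Averaging over the ensemble

A *class* consists of all levels with a given value of $w_b$. Order the classes by decreasing $w_b$, and call a union of consecutive classes an *interval*. Put $D_S=\sum_{b\in S}w_b^2\gamma_{bb}$.

**Lemma 9.** Let $1\le2^\ell\le2x$. Let $\mathcal P$ be a family of at most $2^{\ell+1}$ disjoint intervals, each with $w(S)\le\delta:=2^{-\ell}x^2$. Then
$$\mathbb E\max_{S\in\mathcal P}Y_S\le C\,2^{-\ell/4}x,\qquad\mathbb E\max_{S\in\mathcal P}D_S\le C\,2^{-\ell/2}x^2.$$

*Proof.* Let $(n_b)$ be multinomial counts with means $\bar n_b\le1/w_b$. Put
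$$X_S^2=\sum_{b\in S}w_b^2n_b,\qquad Z_S=\max_{b\in S}w_bn_b,\qquad w_S=\max_{b\in S}w_b.$$
The numbers $w_S$ are distinct members of $\{x,x/2,\dots\}$. The counts have nonpositive covariances, so
$$\sum_S\mathbb EX_S^4\le\sum_S\big[w(S)^2+w_S^2\,w(S)\big]\le3\delta x^2.\tag{C3}$$
Next, $Z_S\le1+[\sum_{b\in S}w_b^4(n_b-\bar n_b)^4]^{1/4}$ and $\mathbb E(n_b-\bar n_b)^4\le\bar n_b+3\bar n_b^2$. Hence
$$\sum_S\mathbb EZ_S^2\le\sum_S\Big[2+2\sqrt{\delta(w_S^2+3w_S)}\Big]\le C\,2^{-\ell/2}x^2.\tag{C4}$$

We have $D_S^2\le\langle(\sum_{b\in S}w_b^2N_b)^2\rangle_\chi$. The ensemble average of the right side is $\mathbb EX_S^4$ for the level counts of $\varrho^{\otimes n}$. So (C3) proves the claim for $D_S$.

For $Y_S$, discard the outcomes $\mu$ with $\max_SY_S=0$. For each remaining outcome, choose a maximizing pair $(S_\mu,v_\mu)$, with vector $\xi_\mu$.

Fix $S$ and counts $\mathbf n=(n_b)_{b\in S}$, and take disjoint label sets $\Lambda_b$ of sizes $n_b$. Define a partial isometry $U$ on basis words as follows. It annihilates a word whose counts in $S$ differ from $\mathbf n$. It maps any other word to the normalized sum of all ways of replacing its letters $b\in S$ by distinct labels from $\Lambda_b$.

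Permutations act on labelled words by relabelling. On words with counts $\mathbf n$ and exactly one letter 0, we have $U^\dagger\sum_{l\in\Lambda_b}s_lU=J_b$. Let $\Pr_S(\mathbf n)$ be the probability of the counts $\mathbf n$ in $n$ trials with cell probabilities $p_b/2$. When it is nonzero, define
$$\varphi_{S,\mathbf n}(X)=\frac1{\Pr_S(\mathbf n)}\sum_{\mu:\,S_\mu=S}q_\mu\langle U\xi_\mu|X|U\xi_\mu\rangle.$$

We check the hypothesis of Lemma 8. Let $X\ge0$ fix 0. Then $\hat X=U^\dagger XU$ is defined on all words, and it only rearranges the letters in $S$ among their own places. So it commutes with $E_{0v'}$ and $N_{v'}$, and
$$\langle\hat X\rangle_\xi=\Big\langle\hat X\,\frac{N_{v'}}{N_{v'}+g+1}\Big\rangle_{\hat\chi}\le\langle\hat X\rangle_{\hat\chi}.$$
The average of $|\hat\chi\rangle\langle\hat\chi|$ over the whole ensemble is a tensor power. Its one-copy block on $S$ is $\mathrm{diag}(p_b/2)$, so only diagonal entries of $\hat X$ contribute. These equal $\tau(X)$ on words with counts $\mathbf n$ and vanish on other words. Thus $\mathbb E\langle\hat X\rangle_{\hat\chi}=\Pr_S(\mathbf n)\,\tau(X)$, and $\varphi_{S,\mathbf n}(X)\le\tau(X)$.

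The masses $\theta_{S,\mathbf n}$ satisfy $\sum_{S,\mathbf n}\Pr_S(\mathbf n)\theta_{S,\mathbf n}\le1$. Lemma 8 and Hölder's inequality give
$$\mathbb E\max_SY_S\le\sum_{S,\mathbf n}{\Pr}_S(\mathbf n)\big[13\,\theta_{S,\mathbf n}^{3/4}X_S+4\,\theta_{S,\mathbf n}^{1/2}Z_S\big]\le13\Big(\sum_S\mathbb EX_S^4\Big)^{1/4}+4\Big(\sum_S\mathbb EZ_S^2\Big)^{1/2}.$$
Now apply (C3) and (C4). ∎

### C.3 Summing over scales

We use a halving argument of Christ–Kiselev type [18]. Split an interval $I$ into consecutive parts $A,M,B$, where $M$ is one class and $w(A),w(B)\le w(I)/2$. Start from the set of all levels, and repeat on the nonempty parts $A$ and $B$ down to depth $L=\lceil\log_2x\rceil$.

For $\ell<L$, let $\mathcal P_\ell$ consist of the nonempty parts $A$ and $M$ of the intervals of depth $\ell$. Let $\mathcal P_L$ consist of the intervals of depth $L$. Lemma 9 applies to each of these families, with an empty maximum read as zero.

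Write $\Gamma_{SS'}$ for the block with rows in $S$ and columns in $S'$, and put $t=\|\Gamma\|$. Since $\Gamma\ge0$,
$$\|\Gamma_{II}\|\le\|\Gamma_{MM}\|+\|\Gamma_{AB}\|+\max\{\|\Gamma_{AA}\|,\|\Gamma_{BB}\|\}.$$
In the first two blocks on the right, every column weight is at most every row weight. Apply (C1) to $v=w^{1/2}y$, with $y$ a unit vector supported on the columns. This bounds their squared norms by $6tY_S+3D_S$, with $S=M$ and $S=A$ respectively.

For $I\in\mathcal P_L$ we have $w(I)\le x$. Apply (C2) with $y$ a top eigenvector of $\Gamma_{II}$. This gives $\|\Gamma_{II}\|^2\le(6\|\Gamma_{II}\|+8x)(Y_I+x)$, so $\|\Gamma_{II}\|\le C(Y_I+x)$. Altogether,
$$t\le2\sum_{\ell<L}\max_{S\in\mathcal P_\ell}\sqrt{6tY_S+3D_S}+C\Big(x+\max_{I\in\mathcal P_L}Y_I\Big).$$

Average over the ensemble, and use Cauchy–Schwarz and Lemma 9. The series in $\ell$ are geometric, so
$$\mathbb Et\le C\sqrt{x\,\mathbb Et}+Cx.$$
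Since $t\le nx$ is bounded, this implies $\mathbb Et\le Cx$. ∎
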